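\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title[Spaces without the Grothendieck property]{Banach spaces of holomorphic functions of one variable without the Grothendieck property}
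\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain proved that $H^\infty(\D)$ is a Grothendieck space, and by Lusky's classification so is $H^\infty_v(\D)$ for every typical radial weight $v$. These facts are needed to apply Lotz's uniform ergodic theorem to such spaces. We show that neither of them extends. The space $c_0$ is a quotient of $H^\infty(\Omega)$ for a suitable plane domain $\Omega$, and of $H^\infty_v(\D)$ for weights that differ from $1-|z|^2$ by an arbitrarily slowly growing factor. The same method shows that the space of Lipschitz functions on the plane and the bidual of $C^1([0,1]^2)$ are not Grothendieck spaces, which answers a question of Gonz\'alez and Kania. An appendix settles a question about mean ergodic composition operators on the disc algebra.
\end{abstract}

\maketitle

\noindent AMS subject classification: 46E15, 46J15, 46B03, 47A35, 47B33

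\section{Introduction, preliminaries and notation}

\subsection{Introduction}
This paper is about the Grothendieck property of the spaces $H^\infty(\Omega)$, where $\Omega$ is a plane domain, and of the weighted spaces $H^\infty_v(\D)$. The definitions are collected in the next subsection.

Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet \cite{BGJJ} described the mean ergodic composition operators on $H^\infty(\D)$, and also treated rotations on $H^\infty_v(\D)$. In both cases they identify mean ergodicity with uniform mean ergodicity by a theorem of Lotz, valid in Grothendieck spaces with the Dunford--Pettis property. The hypothesis is supplied by Bourgain's theorems for the disc and by Lusky's classification for radial weights. We prove that it can fail when the disc is replaced by another plane domain, and also when the weight is not radial.

Our first result shows that Bourgain's theorem does not hold for all plane domains. It is proved in Theorem \ref{plane} and Corollary \ref{planecor}.

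\begin{theoremA}
There are pairwise disjoint closed discs $D_j\subset\D\setminus\{0\}$, converging to $0$, such that $c_0$ is a quotient of $H^\infty(\Omega)$, where $\Omega=\D\setminus(\{0\}\cup\bigcup_jD_j)$. For this domain:
\begin{itemize}
\item[(i)] $H^\infty(\Omega)$ is not a Grothendieck space, and it is not isomorphic to a quotient of $H^\infty(\D)$.
\item[(ii)] If $\Gamma$ is the group of deck transformations of the universal covering $\D\to\Omega$, the common fixed space of the composition operators $C_\gamma$, $\gamma\in\Gamma$, is not complemented in $H^\infty(\D)$.
\item[(iii)] $R(\overline\Omega)$ is not isomorphic to a quotient of the disc algebra.
\end{itemize}
\end{theoremA}

For a typical radial weight, $H^\infty_v(\D)$ is isomorphic to $\ell^\infty$ or to $H^\infty(\D)$. This dichotomy breaks down under very small non-radial perturbations (Theorem \ref{weights}).

\begin{theoremB}
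Let $v_0(z)=(1-|z|^2)^s$ with $s>0$, and let $\eta:[0,1)\to[1,\infty)$ be any function with $\eta(r)\to\infty$ as $r\to1$. There is a weight $v$, vanishing at the boundary, such that
\[
v_0(z)\le v(z)\le\eta(|z|)\,v_0(z),\qquad z\in\D,
\]
and $c_0$ is a quotient of $H^\infty_v(\D)$. In particular, $H^\infty_v(\D)$ is not a Grothendieck space, and it is isomorphic neither to $\ell^\infty$ nor to $H^\infty(\D)$.
\end{theoremB}

The condition on $\eta$ is optimal, since a bounded factor only changes the norm to an equivalent one.

The method also applies to functions of two real variables. Gonz\'alez and Kania \cite[Section 4.4]{GK} asked whether $C^1([0,1]^n)^{**}$ is a Grothendieck space. The answer is negative for every $n\ge2$ (Theorem \ref{lip}).

\begin{theoremC}
The space $c_0$ is a quotient of $C^1([0,1]^n)^{**}$ for every $n\ge2$. It is also a quotient of $\Lip_0(M)$ whenever the metric space $M$ contains a bi-Lipschitz copy of $[0,1]^2$. Hence, for a real Banach space $E$, the space $\Lip_0(E)$ is a Grothendieck space if and only if $\dim E\le1$.
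\end{theoremC}

The three theorems follow from one criterion, proved in Section \ref{trees}. We look for functionals indexed by a tree which satisfy a Bessel inequality along each branch and behave like the basis of $\ell^1$ on each antichain. The sums of squares along the branches form a bounded family of quadratic forms, and we choose a maximal limit of these forms. Maximality forces a certain sequence of limit functionals to be weak$^*$ null, while the antichains keep it equivalent to the basis of $\ell^1$.

Our results show that the hypothesis of Lotz's theorem fails in these spaces. We do not decide whether its conclusion fails there, nor whether the spaces in Theorems A and B have the Dunford--Pettis property.

In the appendix we return to the disc algebra and answer a question left open in \cite{BGJJ}: a composition operator can be mean ergodic although some boundary orbit of its symbol does not converge to the Denjoy--Wolff point.

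\subsection{Preliminaries and notation}
We write $\D$ for the open unit disc, $A(\D)$ for the disc algebra and $\N=\{1,2,\dots\}$. If $\Omega\subset\C$ is a domain, $H^\infty(\Omega)$ is the space of bounded holomorphic functions on $\Omega$. If $K\subset\C$ is compact, $R(K)$ is the uniform closure of the rational functions with poles off $K$. A \emph{weight} is a bounded, continuous, positive function $v$ on $\D$. The space $H^\infty_v(\D)$ consists of the holomorphic functions with
\[
\|f\|_v=\sup_{z\in\D}v(z)|f(z)|<\infty,
\]
and $H^0_v(\D)$ is the subspace on which $v|f|$ vanishes at the boundary. A radial weight is \emph{typical} if it is non-increasing in $|z|$ and vanishes at the boundary.

Both $H^\infty(\Omega)$ and $H^\infty_v(\D)$ are dual spaces, and integration against a compactly supported measure is weak$^*$ continuous on them. The same holds for $\Lip_0(M)$, the space of real Lipschitz functions vanishing at a base point of $M$.

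A Banach space $X$ is a \emph{Grothendieck space} if every weak$^*$ null sequence in $X^*$ is weakly null. The property passes to quotients, and $c_0$ does not have it; see the survey \cite{GK}. A power bounded operator $T$ is \emph{(uniformly) mean ergodic} if the means $\frac1n\sum_{m=1}^nT^m$ converge in the strong (norm) operator topology. Lotz \cite{Lotz} proved that the two notions agree on every Grothendieck space with the Dunford--Pettis property.

Bourgain \cite{B1,B2} established both properties for $H^\infty(\D)$. It follows that $A(\D)^{**}$ is a Grothendieck space as well \cite[Example 4.4.2]{GK}. Lusky \cite[Theorem 1.1]{Lusky} showed that $H^\infty_v(\D)$ is isomorphic to $\ell^\infty$ or to $H^\infty(\D)$ for every typical weight. For these weights $H^\infty_v(\D)=H^0_v(\D)^{**}$ \cite{BS}. Besides \cite{BGJJ}, mean ergodic composition operators on the weighted spaces are studied in \cite{JR}. On the ball, where Lotz's theorem was not at their disposal, Keshavarzi and Hedayatian \cite{Kesh,KH} used direct arguments.

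Bourgain's theorems pass to a plane domain $\Omega=\D/\Gamma$ whenever there is a bounded projection of $H^\infty(\D)$ onto the $\Gamma$-invariant functions. Such projections were constructed, in connection with the corona problem, by Forelli \cite{Forelli} for finitely connected domains, and by Carleson \cite{Carleson} and Jones and Marshall \cite{JM} for classes of infinitely connected ones. The algebra $R(K)$ has the Dunford--Pettis property \cite{CT} and Pe\l czy\'nski's property (V) \cite{Saccone} for every compact $K\subset\C$. To our knowledge, no plane domain and no weight on $\D$ was known for which the Grothendieck property fails.

Bargetz, K\k{a}kol and Sobota \cite{BKS} proved that $\Lip_0(M)$ is not a Grothendieck space if $M$ contains a bi-Lipschitz copy of the unit sphere of $c_0$. For the plane, the closest result we know is due to Kania and K\k{a}kol \cite{KK}. Working with products of a subset of the line and a Cantor set, they show that the predual of $\Lip_0(\R^2)$ fails Kwapie\'n's property (K), and that $\Lip_0(\R^2)$ is not isomorphic to $\ell^\infty$.

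Some of our devices are familiar from other settings. Norms computed along the branches of a tree go back to James \cite{James}. Our choice of a maximal form is modelled on the construction of maximal measures in Choquet theory and of minimal ideals in compact semigroups. Domains with small holes accumulating at one point were used by Behrens \cite{Behrens} for the corona problem.

\section{Tree systems}\label{trees}

In this section the scalars are real or complex. Let $\cT$ be the family of all nonempty finite subsets of $\N$. We write $u\preceq w$ if $u=w\cap[k,\infty)$ for some $k\in w$. The immediate successors of $w$ are the sets $\{k\}\cup w$ with $k<\min w$. Thus one moves away from a root by adding \emph{smaller} integers. The set $\cT$ is the disjoint union of the finite trees
\[
\cT_N=\{w\in\cT:\max w=N\},\qquad N\in\N,
\]
and elements of different $\cT_N$ are incomparable. An \emph{antichain} is a set of pairwise incomparable elements.

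\begin{definition}
A \emph{tree system} in a Banach space $X$ is a family $(y_w,\nu_w)_{w\in\cT}$ in $X\times X^*$ such that, for some $C>0$:
\begin{itemize}
\item[(T1)] $\sum_{u\preceq w}|\nu_u(f)|^2\le C^2\|f\|^2$ for all $w\in\cT$ and $f\in X$.
\item[(T2)] $\|\sum_{w\in\cA}c_wy_w\|\le C$ for all finite antichains $\cA$ and all scalars with $|c_w|\le1$.
\item[(T3)] $\nu_w(y_w)=1$ and $\sum_{u\ne w}|\nu_w(y_u)|\le1/2$ for all $w\in\cT$.
\end{itemize}
\end{definition}

The following lemma is the main point.

\begin{lemma}\label{maximal}
Assume that $(\nu_w)_{w\in\cT}\subset X^*$ satisfies {\rm (T1)}. There is an ultrafilter $\cU$ on $\cT$, along which $\min w\to\infty$, such that the functionals
\begin{equation}\label{mu}
\mu_k(f)=\lim_{w\to\cU}\nu_{\{k\}\cup w}(f),\qquad f\in X,\ k\in\N,
\end{equation}
form a weak$^*$ null sequence in $X^*$.
\end{lemma}

\begin{proof}
Put $e_w(f)=\sum_{u\preceq w}|\nu_u(f)|^2$. By (T1), each $e_w$ is a point of the compact space $\Pi=\prod_{f\in X}[0,C^2\|f\|^2]$, which we order coordinatewise. The set
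\[
\mathcal K=\bigcap_{n\in\N}\overline{\{e_w:\min w>n\}}
\]
is nonempty and compact. For $e\in\mathcal K$ the set $\{e'\in\mathcal K:e'\ge e\}$ is closed, so every chain in $\mathcal K$ has an upper bound in $\mathcal K$. By Zorn's lemma, $\mathcal K$ has a maximal element $e$.

Since $e\in\mathcal K$, there is an ultrafilter $\cU$ on $\cT$ along which $\min w\to\infty$ and $e_w\to e$. Define $\mu_k$ by \eqref{mu}; then $\|\mu_k\|\le C$. If $k<\min w$, we have
\[
e_{\{k\}\cup w}=e_w+|\nu_{\{k\}\cup w}|^2 .
\]
Passing to the limit along $\cU$, we obtain
\[
e+|\mu_k|^2\in\overline{\{e_u:\min u=k\}},\qquad k\in\N.
\]
Hence every cluster point in $\Pi$ of the sequence $(e+|\mu_k|^2)_k$ belongs to $\mathcal K$. It also dominates $e$, so it equals $e$ by maximality. As $\Pi$ is compact, the sequence converges to $e$. This means that $\mu_k(f)\to0$ for every $f\in X$.
\end{proof}

\begin{theorem}\label{criterion}
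Let $(y_w,\nu_w)_{w\in\cT}$ be a tree system in $X$.
\begin{itemize}
\item[(i)] If $X$ is a dual space and every $\nu_w$ is weak$^*$ continuous, then $c_0$ is a quotient of $X$.
\item[(ii)] In any case, $c_0$ is a quotient of $X^{**}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $\cU$ and $(\mu_k)_k$ from Lemma \ref{maximal}. Then $Qf=(\mu_k(f))_k$ defines a bounded operator $Q:X\to c_0$. Fix scalars $a_1,\dots,a_n$, and choose $c_k$ of modulus one with $a_kc_k=|a_k|$. The set
\[
\cA_n=\{\{k\}\cup w:\ w\in\cT,\ k\le n<\min w\}
\]
is an antichain. Indeed, each of its members has exactly one element in $[1,n]$, whereas the strict predecessors of a member have none.

For a finite set $\mathcal B\subset\cA_n$, put $f_{\mathcal B}=\sum_{u\in\mathcal B}c_{\min u}\,y_u$. By (T2) and (T3), $\|f_{\mathcal B}\|\le C$ and $|\nu_u(f_{\mathcal B})-c_{\min u}|\le1/2$ for $u\in\mathcal B$. A weak$^*$ cluster point $f$ of the net $(f_{\mathcal B})_{\mathcal B}$ therefore satisfies
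\[
\|f\|\le C,\qquad|\nu_u(f)-c_{\min u}|\le1/2\quad(u\in\cA_n).
\]
Since $\{w:\min w>n\}\in\cU$, it follows that $|\mu_k(f)-c_k|\le1/2$ for $k\le n$. Consequently
\[
C\Big\|\sum_{k=1}^na_k\mu_k\Big\|\ge\Big|\sum_{k=1}^na_k\mu_k(f)\Big|\ge\frac12\sum_{k=1}^n|a_k|.
\]
So $Q^*:\ell^1\to X^*$ is bounded below, and $Q$ is onto.

(ii) The sum in (T1) is finite, so (T1) extends to $f\in X^{**}$ by Goldstine's theorem. Thus the same family is a tree system in $X^{**}$, and (i) applies.
\end{proof}

\begin{example}
Let $X$ be the space of scalar families $(x_w)_{w\in\cT}$ with
\[
\|x\|^2=\sup_{w\in\cT}\sum_{u\preceq w}|x_u|^2<\infty .
\]
The unit vectors and the coordinate functionals form a tree system, so the dual space $X$ has $c_0$ as a quotient. As $X$ is a $2$-convex Banach lattice, $X^*$ has cotype $2$, and $X$ contains no complemented copy of $\ell^1$. The criterion thus detects an obstruction different from this usual one.
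\end{example}

\section{Plane domains}

\subsection{Finitely connected domains}
We first realize each finite tree $\cT_N$ in a disc with holes. Around every hole we place several circles of much smaller holes, one circle for each immediate successor in the tree. The Bessel inequality comes from the following estimate.

\begin{lemma}\label{energy}
Let $h\in H^\infty(\D)$ with $\|h\|_\infty\le1$. Let $0<\rho\le1/2$, $M\ge2$ and $\omega=e^{2\pi i/M}$. Then
\[
\frac1M\sum_{j=1}^M|h(\rho\omega^j)|^2\ge|h(0)|^2+\rho^2|h'(0)|^2-2^{3-M}.
\]
\end{lemma}

\begin{proof}
Write $h(\zeta)=\sum_mc_m\zeta^m$, so that $|c_m|\le1$. For $l=0,1$ put
\[
A_l=\frac1M\sum_{j=1}^Mh(\rho\omega^j)\omega^{-jl}=\sum_{m\equiv l\ (\mathrm{mod}\ M)}c_m\rho^m .
\]
Both $A_l$ and $c_l\rho^l$ have modulus at most $1$, and they differ by at most $2^{1-M}$. Hence $|A_l|^2\ge|c_l\rho^l|^2-2^{2-M}$. By Parseval's identity, the left-hand side in the statement is at least $|A_0|^2+|A_1|^2$.
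\end{proof}

\begin{proposition}\label{block}
For each $N\in\N$ there are a domain $W_N$, rational functions $g_w$ and functionals $\lambda_w$ on $H^\infty(W_N)$, $w\in\cT_N$, with the following properties. The domain $W_N$ is obtained from $\frac12\D$ by removing finitely many pairwise disjoint closed discs, called holes, and:
\begin{itemize}
\item[(a)] The poles of $g_w$ are simple and lie at centres of holes. The functional $\lambda_w$ is given by a measure of total variation at most $2$ with compact support in $W_N$. It vanishes on $H^\infty(\frac12\D)$, and $\lambda_w(g_u)=\delta_{uw}$.
\item[(b)] $\sum_{w\in\cA}|g_w|\le1+2^{-N}$ on $W_N$ for every antichain $\cA\subset\cT_N$, and $\sum_{w\in\cT_N}|g_w(z)|\le2^{-N}$ for $|z|\ge1/2$.
\item[(c)] $\sum_{u\preceq w}|\lambda_u(f)|^2\le11\|f\|_\infty^2$ for all $w\in\cT_N$ and $f\in H^\infty(W_N)$.
\end{itemize}
\end{proposition}

\begin{proof}
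Put $M=N+6$, $\omega=e^{2\pi i/M}$ and
\[
\rho_k=(2+k/N)^{-1}\in(1/3,1/2),\qquad1\le k<N.
\]
The construction depends on a small parameter $\eps>0$.

We define finite index sets $I_w$, $w\in\cT_N$, together with a centre $a_\alpha$ and a radius $r_\alpha$ for every index $\alpha$. The set $I_{\{N\}}$ has one element, with centre $0$ and radius $\eps$. If $I_w$ is defined and $k<\min w$, then $I_{\{k\}\cup w}$ consists of the triples $\beta=(\alpha,k,j)$ with $\alpha\in I_w$ and $1\le j\le M$. We call $\beta$ a \emph{child} of $\alpha$ and put
\[
q_\beta=\rho_k\omega^j,\qquad a_\beta=a_\alpha+\frac{r_\alpha}{q_\beta},\qquad r_\beta=\eps r_\alpha .
\]
The total number $n_N$ of indices does not depend on $\eps$. Let
\[
D_\alpha=\{z:|z-a_\alpha|\le r_\alpha\},\qquad U_\alpha=\{z:|z-a_\alpha|<r_\alpha/\sqrt\eps\,\}.
\]

We take $\eps$ so small that $\sqrt\eps<1/4$, that $n_N\sqrt\eps\le2^{-N}$, and that the closed discs of radius $\sqrt\eps$ about the points $(\rho_k\omega^j)^{-1}$ are pairwise disjoint and lie in $\{2<|z|<3\}$. Then the discs $U_\beta$ of the children of $\alpha$ are pairwise disjoint, and
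\[
U_\beta\subset\{z:2r_\alpha<|z-a_\alpha|<3r_\alpha\}\subset U_\alpha\setminus D_\alpha .
\]
This has the following consequences. The discs $D_\alpha$ are pairwise disjoint, and all $U_\alpha$ lie in $\frac12\D$. The disc $U_\alpha$ meets no $D_{\alpha'}$ other than $D_\alpha$ and those of the descendants of $\alpha$. For $\alpha\ne\alpha'$, the discs $U_\alpha$ and $U_{\alpha'}$ are disjoint unless one index descends from the other.

Let $W_N=\frac12\D\setminus\bigcup_\alpha D_\alpha$, and define
\[
g_\alpha(z)=\frac{r_\alpha}{z-a_\alpha},\qquad\lambda_\alpha(f)=\frac1{2\pi i\,r_\alpha}\int_{|z-a_\alpha|=2r_\alpha}f(z)\,dz,
\]
\[
g_w=\sum_{\alpha\in I_w}g_\alpha,\qquad\lambda_w=\frac1{\#I_w}\sum_{\alpha\in I_w}\lambda_\alpha .
\]

(a) The circle in the definition of $\lambda_\alpha$ lies in $W_N$ and surrounds no hole other than $D_\alpha$. So (a) follows from the residue theorem.

(b) We have $|g_\alpha|\le1$ off $D_\alpha$ and $|g_\alpha|\le\sqrt\eps$ off $U_\alpha$. If $\cA$ is an antichain, no index in $\bigcup_{w\in\cA}I_w$ descends from another one, so the corresponding discs $U_\alpha$ are pairwise disjoint. Both estimates now follow from $n_N\sqrt\eps\le2^{-N}$.

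(c) We show that (c) holds for all sufficiently small $\eps$. Otherwise there are $w\in\cT_N$, a sequence $\eps_n\to0$, and holomorphic functions $f_n$, bounded by $1$ on the corresponding domains, with
\begin{equation}\label{contra}
\sum_{u\preceq w}|\lambda_u(f_n)|^2>11 .
\end{equation}
The centres, radii and functionals now depend on $n$, but the indices and the points $q_\beta$ do not.

For each $\alpha$, the functions $\zeta\mapsto f_n(a_\alpha+r_\alpha/\zeta)$ are defined on sets which exhaust $\D$ minus the origin and the points $q_\beta$, where $\beta$ runs over the children of $\alpha$. After passing to a subsequence, they converge locally uniformly there, for every $\alpha$. The limit is bounded by $1$, so its singularities are removable, and it extends to $h_\alpha\in H^\infty(\D)$ with $\|h_\alpha\|_\infty\le1$. Uniform convergence on $|\zeta|=1/2$ gives
\begin{equation}\label{deriv}
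\lambda_\alpha(f_n)\longrightarrow h_\alpha'(0).
\end{equation}

We claim that
\begin{equation}\label{node}
h_\beta(0)=h_\alpha(q_\beta)\qquad\text{whenever $\beta$ is a child of $\alpha$.}
\end{equation}
Fix $\delta>0$ such that the closed disc of radius $\delta$ about $1/q_\beta$ lies in $\{2<|z|<3\}$ and contains no other point $(\rho_k\omega^j)^{-1}$. For large $n$ the annulus
\[
4r_\beta\le|z-a_\beta|\le\delta r_\alpha
\]
lies in the domain of $f_n$. Hence the means of $f_n$ over its two boundary circles are equal. By the mean value property, the inner mean tends to $h_\beta(0)$ and the outer mean tends to $h_\alpha(q_\beta)$. This proves \eqref{node}.

Let $u_1\prec\dots\prec u_m=w$ be the elements $u\preceq w$, so that $m\le N$. Let $E_l$ and $d_l$ be the averages of $|h_\alpha(0)|^2$ and of $h_\alpha'(0)$ over $\alpha\in I_{u_l}$. For $l<m$, the children in $I_{u_{l+1}}$ of a given $\alpha\in I_{u_l}$ correspond to the points $\rho_k\omega^j$, $1\le j\le M$, where $k=\min u_{l+1}$. By \eqref{node}, Lemma \ref{energy} and the Cauchy--Schwarz inequality,
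\[
E_{l+1}\ge E_l+\tfrac19|d_l|^2-2^{3-M}.
\]
Since $0\le E_l\le1$ and $|d_m|\le1$, summation gives
\[
\sum_{l=1}^m|d_l|^2\le9\,(1+N2^{-N-3})+1\le9\cdot\tfrac{17}{16}+1<11 .
\]
By \eqref{deriv}, $\lambda_{u_l}(f_n)\to d_l$. This contradicts \eqref{contra}.
\end{proof}

\subsection{An infinitely connected domain}
Choose affine maps $\sigma_N(z)=b_N+s_Nz$, $s_N>0$, such that the closed discs $\sigma_N(\frac12\overline\D)$ are pairwise disjoint, lie in $\D\setminus\{0\}$ and converge to $0$. Let $\Omega$ be the domain obtained from $\D\setminus\{0\}$ by removing, for every $N$, the images under $\sigma_N$ of the holes of $W_N$.

\begin{theorem}\label{plane}
The space $c_0$ is a quotient of $H^\infty(\Omega)$ and of $R(\overline\Omega)^{**}$.
\end{theorem}

\begin{proof}
For $w\in\cT_N$ put
\[
y_w=g_w\circ\sigma_N^{-1},\qquad\nu_w(f)=\lambda_w(f\circ\sigma_N).
\]
Condition (T1) is Proposition \ref{block}(c). A point of $\Omega$ belongs to at most one of the discs $\sigma_N(\frac12\D)$. So by Proposition \ref{block}(b), for every antichain $\cA$,
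\[
\sum_{w\in\cA}|y_w|\le1+\sum_{N}2^{-N}=2\qquad\text{on }\Omega,
\]
which gives (T2). If $u\notin\cT_N$, then $y_u\circ\sigma_N\in H^\infty(\frac12\D)$. Hence $\nu_w(y_u)=\delta_{uw}$ for all $u,w\in\cT$ by Proposition \ref{block}(a), and (T3) holds.

The functionals $\nu_w$ are weak$^*$ continuous, so Theorem \ref{criterion}(i) applies to $H^\infty(\Omega)$. The functions $y_w$ belong to $R(\overline\Omega)$, which is isometrically a subspace of $H^\infty(\Omega)$. So Theorem \ref{criterion}(ii) applies to $R(\overline\Omega)$.
\end{proof}

If $G=\D/\Gamma$ is a bounded plane domain, composition with the covering map identifies $H^\infty(G)$ isometrically with
\[
H^\infty(\D)^\Gamma=\{f\in H^\infty(\D):C_\gamma f=f\ \text{for all }\gamma\in\Gamma\},
\]
where $C_\gamma f=f\circ\gamma$. When $\Gamma$ is cyclic, a weak$^*$ cluster point of the Ces\`aro means of a generator is a projection of norm one onto this space. For general plane domains there is no bounded projection at all.

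\begin{corollary}\label{planecor}
\begin{itemize}
\item[(i)] $H^\infty(\Omega)$ is not isomorphic to a quotient of $H^\infty(\D)$, and $R(\overline\Omega)$ is not isomorphic to a quotient of $A(\D)$.
\item[(ii)] If $\Omega=\D/\Gamma$, then $H^\infty(\D)^\Gamma$ is not complemented in $H^\infty(\D)$.
\item[(iii)] Write $W_N=\D/\Gamma_N$. If $P_N$ is a projection of $H^\infty(\D)$ onto $H^\infty(\D)^{\Gamma_N}$ for each $N$, then $\sup_N\|P_N\|=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
All quotients of $H^\infty(\D)$ and of $A(\D)^{**}$ are Grothendieck spaces. Together with Theorem \ref{plane}, this gives (i) and (ii).

For (iii), let $X$ be the $\ell^\infty$-sum of the spaces $H^\infty(W_N)$. Placing $g_w$ and $\lambda_w$ in the coordinate $N=\max w$, we get a tree system in $X$ with weak$^*$ continuous functionals. So $X$ is not a Grothendieck space. If the $P_N$ were uniformly bounded, $X$ would be complemented in the $\ell^\infty$-sum of countably many copies of $H^\infty(\D)$. That sum is isomorphic to $H^\infty(\D)$ \cite{Woj}, a contradiction.
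\end{proof}

\section{Weighted spaces}

Multiplication by a polynomial removes the poles of the functions $g_w$, and a weight can compensate for this factor. We move the resulting blocks far apart by automorphisms of the disc.

\begin{theorem}\label{weights}
Let $v_0(z)=(1-|z|^2)^s$ with $s>0$, and let $\eta:[0,1)\to[1,\infty)$ tend to $\infty$ at $1$. There is a weight $v$, vanishing at the boundary, with $v_0(z)\le v(z)\le\eta(|z|)v_0(z)$ on $\D$, such that $c_0$ is a quotient of $H^\infty_v(\D)$ and of $H^0_v(\D)^{**}$.
\end{theorem}

\begin{proof}
Decreasing $\eta$, we may assume that $\eta(|z|)\le v_0(z)^{-1/2}$. Then any continuous $v$ between the stated bounds is a weight that vanishes at the boundary.

Let $F_N$ be a polynomial whose zeros are exactly the centres of the holes of $W_N$. The functions $p_w=F_Ng_w$, $w\in\cT_N$, are polynomials. Multiplying $F_N$ by a small positive constant, we arrange that
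\begin{equation}\label{small}
\sum_{w\in\cT_N}|p_w|\le2^{-N}\qquad\text{on }\D .
\end{equation}
Put
\[
m_N=\inf_{W_N}|F_N|>0,\qquad\Psi_N=\max_{\cA}\sum_{w\in\cA}|p_w|,
\]
where $\cA$ runs over the antichains of $\cT_N$. By Proposition \ref{block}(b), $\Psi_N\le2|F_N|$ on $W_N$. Fix a continuous function $\chi:\D\to[0,1]$ which equals $1$ on $\frac12\overline\D$ and is supported in $\frac23\overline\D$. The continuous function $\theta_N=\chi/\max(\Psi_N/2,m_N)$ satisfies
\begin{equation}\label{theta}
\theta_N\le1/m_N\ \text{ and }\ \theta_N\Psi_N\le2\ \text{ on }\D,\qquad\theta_N\ge1/|F_N|\ \text{ on }W_N .
\end{equation}

For $z_N\in(0,1)$ define
\[
\varphi_N(z)=\frac{z_N-z}{1-z_Nz},\qquad V_Nf(z)=\frac{(1-z_N^2)^s}{(1-z_Nz)^{2s}}\,f(\varphi_N(z)).
\]
Both $\varphi_N$ and $V_N$ are involutions, and
\begin{equation}\label{mobius}
v_0\,|V_Nf|=(v_0|f|)\circ\varphi_N .
\end{equation}
Let $S_N=\varphi_N(\frac23\overline\D)$ and $c=\frac14(3/4)^s$. As $z_N\to1$, the set $S_N$ shrinks to the point $1$, and $v_0\circ\varphi_N\to0$ uniformly on compact subsets of $\D$. The numbers $m_N$ do not depend on the points $z_N$. Hence we can choose $z_N\to1$ inductively so that the sets $S_N$ are pairwise disjoint and
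\begin{equation}\label{far}
\eta(|z|)\ge1+\frac1{m_N},\qquad v_0(\varphi_{L}(z))\le c\,m_N\qquad(z\in S_N,\ L\ne N).
\end{equation}

Define
\[
v=v_0\Big(1+\sum_N\theta_N\circ\varphi_N\Big).
\]
The $N$-th term of the sum is supported in $S_N$, so $v$ is continuous. By \eqref{theta} and \eqref{far}, it lies between the required bounds. For $w\in\cT_N$ put
\[
y_w=V_Np_w,\qquad\nu_w(f)=\lambda_w\Big(\frac{V_Nf}{F_N}\Big).
\]
Each $y_w$ is bounded, so $y_w\in H^0_v(\D)$. From \eqref{small}, \eqref{mobius} and \eqref{far} we get
\begin{equation}\label{cross}
v_0\sum_{u\in\cT}|y_u|\le1\ \text{ on }\D,\qquad v_0\sum_{u\notin\cT_N}|y_u|\le c\,m_N\ \text{ on }S_N .
\end{equation}
We check that $(y_w,\nu_w)_{w\in\cT}$ is a tree system in $H^\infty_v(\D)$.

(T1) Let $\zeta\in W_N$. By \eqref{mobius} and \eqref{theta},
\[
v_0(\zeta)|V_Nf(\zeta)|=(v_0|f|)(\varphi_N(\zeta))\le\frac{\|f\|_v}{\theta_N(\zeta)}\le\|f\|_v\,|F_N(\zeta)|.
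\]
As $v_0\ge(3/4)^s$ on $W_N$, the function $V_Nf/F_N$ is bounded there by $(4/3)^s\|f\|_v$. Now apply Proposition \ref{block}(c).

(T2) Let $\cA$ be an antichain. Off the sets $S_N$ we have $v=v_0$, so $v\sum_{w\in\cA}|y_w|\le1$ by \eqref{cross}. On $S_N$, by \eqref{theta}, \eqref{mobius} and \eqref{cross},
\[
v\sum_{w\in\cA}|y_w|\le1+(\theta_N\circ\varphi_N)\,(\Psi_N\circ\varphi_N+c\,m_N)\le3+c .
\]

(T3) Let $w\in\cT_N$. If $u\in\cT_N$, then $V_Ny_u/F_N=g_u$, and so $\nu_w(y_u)=\delta_{uw}$. For the remaining $u$, \eqref{mobius} and \eqref{cross} give
\[
\sum_{u\notin\cT_N}\Big|\frac{V_Ny_u}{F_N}\Big|\le(4/3)^s\,c=\frac14\qquad\text{on }W_N .
\]
Since $\lambda_w$ is a measure on $W_N$ of total variation at most $2$, we conclude that $\sum_{u\notin\cT_N}|\nu_w(y_u)|\le1/2$.

The functionals $\nu_w$ are given by compactly supported measures, so they are weak$^*$ continuous. Theorem \ref{criterion}(i) applies to $H^\infty_v(\D)$, and Theorem \ref{criterion}(ii) applies to $H^0_v(\D)$.
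\end{proof}

\begin{corollary}
Let $v$ be the weight of Theorem \ref{weights}, and let $\tilde v$ be any typical radial weight. Then $H^\infty_v(\D)$ is not isomorphic to a quotient of $H^\infty_{\tilde v}(\D)$, and $H^0_v(\D)$ is not isomorphic to a quotient of $H^0_{\tilde v}(\D)$.
\end{corollary}

\begin{proof}
By \cite{BS,B1,Lusky}, $H^0_{\tilde v}(\D)^{**}=H^\infty_{\tilde v}(\D)$ is a Grothendieck space. Neither $H^\infty_v(\D)$ nor $H^0_v(\D)^{**}$ is one.
\end{proof}

\section{Lipschitz and differentiable functions}

Here the Bessel inequality is the classical one, applied on vertical segments.

\begin{theorem}\label{lip}
\begin{itemize}
\item[(i)] If the metric space $M$ contains a bi-Lipschitz copy of $[0,1]^2$, then $c_0$ is a quotient of $\Lip_0(M)$.
\item[(ii)] For $n\ge2$, $c_0$ is a quotient of $C^1([0,1]^n)^{**}$.
\end{itemize}
\end{theorem}

\begin{proof}
By McShane's extension theorem, $\Lip_0([0,1]^2)$ is isomorphic to a quotient of $\Lip_0(M)$. Also, $C^1([0,1]^2)$ is a quotient of $C^1([0,1]^n)$. So it is enough to treat the square, with base point $(0,0)$.

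Choose recursively points $\xi_w$ and pairwise distinct positive integers $n_w$, $w\in\cT$, such that the intervals $J_w=[\xi_w-1/n_w,\xi_w+1/n_w]$ have two properties:
\begin{itemize}
\item the intervals $J_{\{N\}}$, $N\in\N$, are pairwise disjoint and lie in $(0,1)$;
\item the intervals of the immediate successors of $w$ are pairwise disjoint and lie within distance $2^{-\#w}/n_w$ of $\xi_w$.
\end{itemize}
Then incomparable elements of $\cT$ have disjoint intervals, and
\begin{equation}\label{close}
|\xi_u-\xi_w|\le2^{-\#u}/n_u\qquad(u\preceq w).
\end{equation}

For a function $f$ on the square with Lipschitz constant $L$, and for $m\in\N$, put
\[
b_m(f,x)=2\int_0^1\partial_tf(x,t)\sin(2\pi mt)\,dt=-4\pi m\int_0^1f(x,t)\cos(2\pi mt)\,dt .
\]
Bessel's inequality applied to the first expression, and a direct estimate of the second, give
\[
\sum_m|b_m(f,x)|^2\le2L^2,\qquad|b_m(f,x)-b_m(f,x')|\le4\pi mL\,|x-x'|.
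\]
Define $\nu_w(f)=b_{n_w}(f,\xi_w)$. If $u\preceq w$, then \eqref{close} shows that $\nu_u(f)$ differs from $b_{n_u}(f,\xi_w)$ by at most $4\pi L\,2^{-\#u}$. The elements $u\preceq w$ have distinct cardinalities and distinct frequencies $n_u$. Hence
\[
\Big(\sum_{u\preceq w}|\nu_u(f)|^2\Big)^{1/2}\le(\sqrt2+4\pi)L,
\]
which is (T1).

Fix a smooth function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and put
\[
y_w(x,t)=-\frac1{2\pi n_w}\,\chi\big(n_w(x-\xi_w)\big)\cos(2\pi n_wt).
\]
These functions vanish at the base point and are uniformly bounded in $C^1([0,1]^2)$. The support of $y_w$ lies in $J_w\times[0,1]$, so the supports are disjoint along an antichain. This gives (T2). Since the frequencies are distinct, $\nu_w(y_u)=\delta_{uw}$, which gives (T3).

We have a tree system both in $\Lip_0([0,1]^2)$ and in $C^1([0,1]^2)$. By the second expression for $b_m$, the functionals $\nu_w$ are weak$^*$ continuous on $\Lip_0([0,1]^2)$. Theorem \ref{criterion} finishes the proof.
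\end{proof}

Since $\Lip_0(\R)$ is isometric to the Grothendieck space $L^\infty(\R)$, the last assertion of Theorem C follows.

\section*{Appendix}

Let $\varphi\in A(\D)$ be a self-map of $\overline\D$ with Denjoy--Wolff point $z_0\in\partial\D$. By \cite[Theorem B1]{BGJJ}, the operator $C_\varphi$ is mean ergodic on $A(\D)$ if and only if the iterates $\varphi^n$ satisfy:
\begin{itemize}
\item[$(*)$] for every $z\in\overline\D$ and every neighbourhood $U$ of $z_0$, the set $\{n:\varphi^n(z)\in U\}$ has density $1$.
\end{itemize}
It is left open there whether $(*)$ implies the stronger condition
\begin{itemize}
\item[$(**)$] $\varphi^n(z)\to z_0$ for every $z\in\overline\D$.
\end{itemize}
We show that it does not.

\begin{theoremD}
There is a symbol $\varphi\in A(\D)$, with Denjoy--Wolff point on $\partial\D$, which satisfies $(*)$ but not $(**)$.
\end{theoremD}

\begin{proof}
For $n\ge0$ put $\eps_n=1/(n+4)$, and consider the block of $2n+2$ numbers
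\[
\eps_n,\ 1+\eps_n,\ \dots,\ n+\eps_n,\quad n+\tfrac12+\eps_n,\ n-\tfrac12+\eps_n,\ \dots,\ \tfrac12+\eps_n .
\]
Let $(x_m)_m$ be the sequence obtained by writing these blocks one after another. Its terms are distinct. Its closure $K_0$ in $\R$ is obtained by adding the points $j$ and $j+\frac12$, for integers $j\ge0$. Define $\tau:K_0\to K_0$ by
\[
\tau(x_m)=x_{m+1},\quad\tau(j)=j+1,\quad\tau(\tfrac12)=0,\quad\tau(j+\tfrac32)=j+\tfrac12 .
\]
This map is continuous, and $|\tau(x)-x|\le1$. The orbits of the added points tend to $\infty$. The orbit $(x_m)_m$ returns to $[0,1]$ infinitely often. However, each block has at most $2R+2$ terms in $[0,R]$, so the visits of this orbit to any bounded set have density $0$.

Put $K=\{\sqrt x:x\in K_0\}$ and $u(t)=\sqrt{\tau(t^2)}-t$ for $t\in K$. Since $u(t)\to0$ as $t\to\infty$, the function $u$ extends continuously to the countable compact set $K\cup\{\infty\}$.

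We identify $\overline\D$ with the closed upper half-plane together with $\infty$. By the theorems of Rudin--Carleson and Fatou \cite[Chapter 6]{Hoffman}, a continuous unimodular function on a compact null subset of the circle has an extension in the disc algebra whose modulus is less than $1$ off that subset. Let $H$ be such an extension of $(u-i)/(u+i)$ from $K\cup\{\infty\}$. It omits the value $1$. So $g=i(1+H)/(1-H)$ is continuous, bounded, and holomorphic in the open half-plane. Moreover $g=u$ on $K$, and $\operatorname{Im}g>0$ off $K\cup\{\infty\}$.

The map $\varphi(z)=z+g(z)$ is therefore a symbol in the disc algebra which fixes $\infty$. It strictly increases the imaginary part in the open half-plane, so its Denjoy--Wolff point is $\infty$. The points of $\R\setminus K$ are mapped into the open half-plane, and hence every orbit starting outside $K$ tends to $\infty$. On $K$ we have $\varphi(t)=\sqrt{\tau(t^2)}$, so there $\varphi$ is conjugate to $\tau$. Thus $(*)$ holds, while the orbit $(\sqrt{x_m})_m$ does not converge.
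\end{proof}

\end{document}
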